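\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\erfc}{erfc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Delaying a reaction-diffusion front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the time $T$ that a front needs to cross a reaction-free zone of large width $d$. For monostable and ignition terms that are nondecreasing near zero, $T$ is asymptotic to the smallest possible sum of a diffusion time and a reaction time. When the zero state has unit growth rate, we prove that $T=d+\log d+C+o(1)$, and we identify $C$ and the profile of the pulse that emerges behind the zone. This extends to damped zones and to every dimension. The leading term is twice the estimate of Caputo, Cruz-Pacheco and Sarels. The front of $u^2(1-u)$, which these authors expected to be pinned, crosses in a time asymptotic to $d^2/(8\log d)$. For terms behaving like $u^p$ we expand $d^2/T$ down to its constant term.
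\end{abstract}
\maketitle

\section{Introduction}

Reaction-diffusion fronts model the advance of a flame, of a favorable gene \cite{fisher} or of a tumor; see \cite{xin} for a review of heterogeneous media. Such a medium may contain a zone where diffusion continues but the reaction is switched off, like a firebreak or a tissue in which cells move without dividing. One would like to know whether the front is stopped there and, if it is not, how long it is held back.

Bistable fronts are stopped by a wide enough zone. Lewis and Keener \cite{lk} obtained the critical width from the stationary problem, and successive gaps were studied in \cite{amo}. Caputo, Cruz-Pacheco and Sarels \cite{ccs} approximated this width with collective variables, and two-dimensional obstacles were treated later in \cite{ccgs}.

Monostable fronts get through. In \cite{ccs} a secondary pulse was observed behind a zone of width $d$. Its time of appearance $t$ was estimated heuristically by
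\be\label{old}
d=\sqrt{4s_0t^2-2t\log(\pi t)},
\ee
where $s_0$ is the growth rate outside the zone. The authors also suggested that replacing $u(1-u)$ by $u^2(1-u)$ would bring back a critical width.

Rigorous results exist for terms of Kolmogorov--Petrovskii--Piskunov (KPP) type, which lie below their linearization at zero. Freidlin's large deviation theory shows that such fronts can jump \cite{freidlin,fk}. Hartung and Lehnen \cite{hl} found, to first order, the time that branching Brownian motion takes to pass wide intervals without branching. The leading term $d/\sqrt{s_0}$ for the Fisher equation can be read off from these works, but they give no correction to it. For a different obstacle, a semipermeable point interface, Wang \cite{wang} recently expanded the far-field delay of a KPP front up to $o(1)$. We know of no crossing-time asymptotics for a wide zone outside the KPP class.

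Here we prove three results. Theorem \ref{thm1} gives the leading order of the crossing time by a single formula, valid for KPP, pushed, degenerate and ignition fronts. Theorem \ref{thm2} treats a linearly unstable zero state, with no KPP condition. It gives the crossing time up to $o(1)$, together with the position and shape of the secondary pulse. Theorem \ref{thm3} gives a three-term expansion for degenerate terms such as $u^2(1-u)$. We add nothing to the bistable case.

Section \ref{model} sets up the problem and shows that the front is never pinned. The three theorems occupy Secs.~\ref{general}, \ref{unstable} and \ref{degenerate}, and Sec.~\ref{conclusion} discusses their consequences. Two auxiliary computations are placed in the appendices.

\section{The model}\label{model}

We study
\be\label{rd}
u_t=u_{xx}+s(x)R(u),\qquad
s(x)=0\ \text{ for } 0\le x\le d,\qquad s(x)=1\ \text{ elsewhere}.
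\ee
A reactivity $s_0$ outside the zone is recovered by replacing $d$ with $\sqrt{s_0}\,d$ and $t$ with $s_0t$. The function $R$ is Lipschitz with constant $K$. For some $a\in[0,1)$ it is positive on $(a,1)$ and zero elsewhere. It is \emph{monostable} if $a=0$ and of \emph{ignition} type if $a>0$.

The initial condition is measurable, does not depend on $d$, and satisfies
\be\label{data}
0\le u_0\le1,\qquad u_0=0\ \text{ for }x>0,\qquad \liminf_{x\to-\infty}u_0(x)>a .
\ee
Solutions are the bounded mild ones. For $t>0$ they are continuous, satisfy the equation almost everywhere and obey the comparison principle.

Fix a level $\theta\in(a,1)$. The \emph{crossing time} is
\be
T=T(d)=\inf\Big\{t>0:\ \sup_{x\ge d}u(x,t)\ge\theta\Big\}.
\ee
In \cite{ccs}, $\theta=1/2$ and the clock starts when the front reaches $x=0$, which changes $T$ by a bounded amount. All asymptotics below are for $d\to\infty$, and $C,c$ denote positive constants independent of $d$. We write $H_n$ for the heat kernel of $\RR^n$, with $H_0=1$, and for $x,t>0$ we set
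\be
E(x,t)=\erfc\frac{x}{2\sqrt t},\qquad
h(x,t)=E_t(x,t)=\frac{x}{\sqrt{4\pi t^3}}\,e^{-x^2/4t}.
\ee

Let $v$ be the solution for $d=\infty$, in which the reaction acts only on $x<0$. Since $R\ge0$, we have $u\ge v$.

\begin{lemma}\label{lem1}
As $t\to\infty$, $v\to1$ locally uniformly, so $T(d)$ is finite for every $d$. For $x>0$ we have $v\le E$, and for each $\delta\in(0,1)$ there is a time $t_\delta$ such that
\be\label{vE}
v(x,t)\ge(1-\delta)E(x,t-t_\delta),\qquad x>0,\ t>t_\delta .
\ee
\end{lemma}

\emph{Proof.} We use the classical argument of \cite{aw}. Take $b$ between $a$ and $\liminf_{x\to-\infty}u_0$. The solution of $\phi''+R(\phi)=0$ with $\phi(0)=b$ and $\phi'(0)=0$ is concave and reaches zero on both sides. Translated far to the left, its positive part is a stationary subsolution below $u_0$. The solution issued from it increases to a bounded stationary state. This state is concave on $\RR$ because $R\ge0$, hence constant. The constant is a zero of $R$ in $[b,1]$, so it equals $1$.

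For $x>0$, $v$ solves the heat equation with zero initial data. Its boundary values are at most $1$, and at least $1-\delta$ after some time $t_\delta$. Comparison gives both bounds. \hfill$\square$

In particular $u^2(1-u)$ has no critical width. What remains is to find how $T$ grows with $d$.

\section{Reaction-free zone for a general nonlinearity}\label{general}

\subsection{Formula for the crossing time}

Let $\rho=\erfc^{-1}$. Diffusion alone raises the level at $x=d$ to $\eps$ in a time $D(\eps)$, and reaction alone raises it from $\eps$ to $\theta$ in a time $G(\eps)$, where
\be
D(\eps)=\frac{d^2}{4\rho(\eps)^2},\qquad G(\eps)=\int_\eps^\theta\frac{du}{R(u)} .
\ee

\begin{theorem}\label{thm1}
Assume \eqref{data}, and that $R$ is nondecreasing on some interval $[0,\eta]$, $\eta>0$. Then
\be
\lim_{d\to\infty}\frac{T(d)}{T_*(d)}=1,\qquad\text{where}\qquad
T_*(d)=\inf_{a<\eps<\theta}\big[D(\eps)+G(\eps)\big].
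\ee
\end{theorem}

The formula gives the following laws.
\begin{center}
\begin{tabular}{l@{\qquad}l}
\hline
$R(u)$ as $u\to0$ & $T(d)$ is asymptotic to\\
\hline
$u$ & $d$\\
$u|\log u|^{-\alpha}$, $\alpha>0$ & $\frac{2+\alpha}{1+\alpha}\,(d/2)^{(2+2\alpha)/(2+\alpha)}$\\
$u^p$, $p>1$ & $(p-1)d^2/(8\log d)$\\
$e^{-1/u}$ & $d^2/(4\log\log d)$\\
ignition at level $a$ & $d^2/(4\rho(a)^2)$\\
\hline
\end{tabular}
\end{center}
To obtain the first four lines, put $L=\log(1/\eps)$, so that $D\sim d^2/4L$ as $\eps\to0$. In the first two, $G\sim L^{1+\alpha}/(1+\alpha)$, with $\alpha=0$ in the first, and the optimum is $L\sim(d/2)^{2/(2+\alpha)}$. In the next two, $\log G\sim(p-1)L$ and $\log G\sim e^L$ respectively, and the optimum is reached when $\log G\sim2\log d$.

We prove the theorem first for $a=0$, taking $\eta<\theta$. Since $R(u)\le Ku$, $G(\eps)\to\infty$ as $\eps\to0$, and so $T_*\to\infty$. Testing the infimum with an arbitrarily small fixed $\eps$ shows that $T_*=o(d^2)$. We fix a small $\delta>0$, and $d$ is large depending on $\delta$.

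\subsection{Lower bound}

Let $g(t)=E(d,t)$ and solve
\[
n'=g'+R(n),\qquad n(0)=0 .
\]
Then $g\le n\le e^{Kt}g$. Let $t_2$ be the time at which $n=\eta$, and set $\bar u=E(x,t)-g(t)+n(t)$. This function satisfies $\bar u_t-\bar u_{xx}=R(n)\ge0$ and $\bar u(0,t)\ge1$. For $x\ge d$ and $t\le t_2$ we have $0\le\bar u\le n\le\eta$, so $R(\bar u)\le R(n)$. Thus $\bar u$ is a supersolution on $x>0$, and $T\ge t_2$.

We may assume $t_2\le T_*$. Put $\tilde g(t)=g((1+\delta)t)$. As $T_*=o(d^2)$,
\be\label{ratio}
\frac{g'(t)}{\tilde g'(t)}=\sqrt{1+\delta}\,\exp\Big(-\frac{\delta}{1+\delta}\frac{d^2}{4t}\Big)\le\delta
\qquad\text{for }0<t\le T_* .
\ee
Hence $n<\tilde g$ for small $t>0$, whereas $\tilde g(t_2)<\eta=n(t_2)$. Let $t_1$ be the last time before $t_2$ at which $n=\tilde g$, and let $\eps=n(t_1)$. Then $(1+\delta)t_1=D(\eps)$.

On $[t_1,t_2]$ we have $\tilde g\le n\le\eta$, so $R(n)\ge R(\tilde g)$. With \eqref{ratio} this gives
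\[
\int_\eps^\eta\frac{du}{R}
=t_2-t_1+\int_{t_1}^{t_2}\frac{g'}{R(n)}\,dt
\le t_2-t_1+\delta\int_{t_1}^{t_2}\frac{\tilde g'}{R(\tilde g)}\,dt
\le t_2-t_1+\delta\int_\eps^\eta\frac{du}{R}.
\]
Therefore $t_2\ge(1-\delta)[D(\eps)+G(\eps)-G(\eta)]\ge(1-\delta)[T_*-G(\eta)]$, and $\liminf T/T_*\ge1$.

\subsection{Upper bound}

Choose $\eps=\eps(d)$ with $D+G\le T_*+1$, where $D=D(\eps)$ and $G=G(\eps)$. Both $D$ and $G$ are $o(d^2)$, so $\eps\to0$. Let $t_1=t_{1/2}+(1+\delta)^4D$, with $t_{1/2}$ from Lemma \ref{lem1}. By \eqref{vE},
\be\label{seed}
u(x,t)\ge\tfrac12\erfc\frac{\rho(\eps)}{1+\delta}\ge\eps
\qquad\text{for }d\le x\le(1+\delta)d,\quad t\ge t_1 .
\ee
The second inequality holds because $\rho(\eps)\to\infty$.

We now compose the flow of the reaction with a phase, as in estimates of the generation of interfaces \cite{chen}. Let $\Phi'=R(\Phi)$ with $\Phi(0)=\eps$, so that $\Phi(G)=\theta$. Set
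\[
\underline u=\Phi(\varphi),\qquad
\varphi=b(t-t_1)-\frac\delta2(x-x_0)^2,\qquad
x_0=\Big(1+\frac\delta2\Big)d,\qquad b=1-\delta-2\delta KG(\eta),
\]
on the rectangle $|x-x_0|\le\delta d/2$, $t_1\le t\le t_1+G/b$. On the bottom $\varphi\le0$, and on the sides $\varphi\le G-\delta^3d^2/8\le0$. By \eqref{seed}, $\underline u\le\eps\le u$ there. Inside, almost everywhere,
\[
\underline u_t-\underline u_{xx}-R(\underline u)
=R(\underline u)\big[b+\delta-1-\delta^2(x-x_0)^2R'(\underline u)\big].
\]
Where $\underline u<\eta$, the bracket is nonpositive because $R'\ge0$. Where $\underline u\ge\eta$, we have $\varphi\ge G-G(\eta)$ and thus $\delta(x-x_0)^2\le2G(\eta)$. The bracket is then nonpositive by the choice of $b$.

Comparison yields $u(x_0,t_1+G/b)\ge\theta$, that is, $T\le t_{1/2}+(1+\delta)^4D+G/b$. Letting $\delta\to0$ gives $\limsup T/T_*\le1$.

\subsection{Ignition terms}

If $a>0$, then $T_*\sim D(a)$. As long as $E(d,t)\le a$, the function $E$ is a supersolution on $x>0$, so $T\ge D(a)$.

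Conversely, fix $a<\eps'<\eps<\theta$. By \eqref{vE}, for large $d$ we have $u\ge\eps'$ on $[d,d+\sqrt d]$ at time $D(\eps)$. Compare with the solution on this interval that starts from $\eps'$ and has zero boundary values. As the length grows, its value at the midpoint converges to the solution of $\dot u=R(u)$ on bounded time intervals. Thus $T\le D(\eps)+G(\eps')+1$ for large $d$. Letting $\eps\to a$ completes the proof of Theorem \ref{thm1}. \hfill$\square$

\section{Reaction-free or damped zone for an unstable zero state}\label{unstable}

\subsection{Time and shape of the secondary pulse}

In this section $R$ is monostable and, after enlarging $K$,
\be\label{nondeg}
|R(u)-u|\le Ku^2\qquad\text{on }[0,1].
\ee
We allow any dimension $N\ge1$, with coordinates $(x,y)\in\RR\times\RR^{N-1}$, and a linear loss $\mu\ge0$ in the zone:
\be\label{rdN}
u_t=\Delta u-\mu u\ \text{ for }0\le x\le d,\qquad u_t=\Delta u+R(u)\ \text{ elsewhere}.
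\ee
In place of \eqref{data}, we assume that $0\le u_0\le1$, that $u_0$ is not almost everywhere zero, and that it vanishes for $x>0$ and for large $|y|$. The supremum defining $T$ now also runs over $y$, and $v$ is again the solution for $d=\infty$. Define
\begin{gather*}
\kappa=\sqrt{1+\mu},\qquad \sigma=\kappa-\frac1{2\kappa},\qquad
t_d=\kappa d+\frac{N+1}{2}\log d,\\
A=\int_0^\infty\!\!\int e^{-t}v(0,y,t)\,dy\,dt,\qquad
\Gamma(\xi,\zeta)=2A\,h(\xi,\sigma)\,H_{N-1}(\zeta,\kappa).
\end{gather*}
A Laplace transform of a limiting boundary value, similar to $A$, appears in \cite{wang}. The maximum of $\Gamma$ is attained at $\xi=\sqrt{2\sigma}$, $\zeta=0$, and equals
\[
\Gamma_*=\frac{2A}{\sigma\sqrt{2\pi e}}\,(4\pi\kappa)^{-(N-1)/2}.
\]
Finally, define $\Psi:[0,\infty)\to[0,1)$ by $\Psi^{-1}(u)=u\exp\int_0^u(1/R(r)-1/r)\,dr$. Then $\Psi(\gamma e^t)$ solves $\dot u=R(u)$ for each $\gamma\ge0$, and $\Psi(r)\sim r$ as $r\to0$.

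\begin{theorem}\label{thm2}
Under these assumptions $0<A<\infty$, and
\be\label{profile}
u\big(d+\sqrt d\,\xi,\ \sqrt d\,\zeta,\ t_d+\tau\big)\longrightarrow\Psi\big(e^\tau\Gamma(\xi,\zeta)\big)
\ee
uniformly for $\xi\ge0$, $\zeta\in\RR^{N-1}$ and $\tau$ in bounded sets. Moreover
\be\label{T2}
T(d)=\kappa d+\frac{N+1}{2}\log d+\log\frac{\Psi^{-1}(\theta)}{\Gamma_*}+o(1).
\ee
\end{theorem}

For the setting of \cite{ccs}, namely $R=u(1-u)$, $N=1$, $\mu=0$ and $\theta=1/2$, we have $\Psi(r)=r/(1+r)$ and
\be\label{Tfisher}
T(d)=d+\log d+\frac12\log\frac{\pi e}{8}-\log A+o(1).
\ee
The pulse has the shape $\xi e^{-\xi^2/2}$ while it is small, and it peaks at a distance asymptotic to $\sqrt d$ beyond the zone.

In the original units the leading term is $d/\sqrt{s_0}$, whereas \eqref{old} gives $d/(2\sqrt{s_0})$. The estimate \eqref{old} lets the solution grow while it is still inside the zone, where half of the time is in fact spent. For a loss $-s_1u$ in the zone the leading term is $\sqrt{s_0+s_1}\,d/s_0$. The corresponding estimate in \cite{ccs}, made for the damping $-s_1R(u)$, is $d/(2\sqrt{s_0-s_1})$.

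\subsection{Reduction to a linear problem}

Write \eqref{rdN} as $u_t=\Delta u+(V+V_1)u+F$, where
\[
V=\mathbf 1_{x>d}-\mu\mathbf 1_{x<d},\qquad
V_1=\Big(\frac{R(u)}u-1\Big)\mathbf 1_{x>d},\qquad
F=(R(u)+\mu u)\mathbf 1_{x<0}\ge0 .
\]
Let $w$ solve $w_t=\Delta w+Vw+F$ with initial value $u_0$. Put $m(t)=\sup_{x\ge d}u$ and $I(t)=K\int_0^tm$. By \eqref{nondeg}, $|V_1|\le I'$. Since $F\ge0$, comparison gives
\be\label{sandwich}
e^{-I(t)}w\le u\le e^{I(t)}w .
\ee

The following lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{lem2}
For $\ell,z>0$, the fundamental solution of $\partial_t-\partial_x^2-V$ from $d-\ell$ to $d+z$ has the form $e^{t-\kappa\ell}k_{\ell,z}(t)$, where $k_{\ell,z}$ has the following properties.

(i) $0\le k_{\ell,z}(t)\le C$ for all $\ell\ge1$, $z>0$ and $t>0$.

(ii) $d\,k_{\ell,\sqrt d\,\xi}(t)\to h(\xi,\sigma)/\kappa$, uniformly for $\xi>0$, $|\ell-d|\le d^{1/4}$ and $|t-\kappa d|\le2\sqrt d$.
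\end{lemma}

Duhamel's formula now reads
\be\label{duhamel}
w(d+z,y,t)=e^{t-\kappa d}\int_{t'<t}k_{d-x',z}(t-t')\,H_{N-1}(y-y',t-t')\,d\nu_d ,
\ee
where $\nu_d$ is the positive measure on $\{x'\le0\}$ given by
\[
d\nu_d=e^{\kappa x'}\big[u_0\,\delta_0(dt')+e^{-t'}F\,dt'\big]\,dx'\,dy' .
\]

We first find the limit of its mass. Comparison with exponentials $Ce^{Ct-\mathbf e\cdot y}$, $|\mathbf e|=1$, gives
\be\label{Fbound}
F\le Cu\le C\min\big(1,e^{Ct-|y|}\big),
\ee
and the same bound holds for $v$. The equations for $u$ and $v$ differ only on $x>d$, so $u\to v$ locally uniformly as $d\to\infty$. By dominated convergence, the mass of $\nu_d$ tends to the mass $M\in(0,\infty)$ of the measure defined in the same way with $F_\infty=(R(v)+\mu v)\mathbf 1_{x<0}$.

The function $\hat v(x)=\iint e^{-t}v\,dy\,dt$ is bounded and solves
\[
\kappa^2\hat v-\hat v''=\int u_0\,dy+\iint e^{-t}F_\infty\,dy\,dt .
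\]
The Green function of the left side is $e^{-\kappa|x|}/2\kappa$, and the right side vanishes for $x>0$. Hence $A=\hat v(0)=M/2\kappa$.

Next we estimate \eqref{duhamel}. Use Lemma \ref{lem2}(i), bound $F$ and $u_0$ by constants, and integrate $H_{N-1}$ over $y'$. This gives
\be\label{crude}
w\le Ce^{t-\kappa d}\qquad\text{for }x\ge d,\ t>0 .
\ee
The same computation, together with \eqref{Fbound}, shows that the sources outside the box
\[
|x'|\le d^{1/4},\qquad t'\le d^{1/4},\qquad |y'|\le d^{1/3}
\]
contribute $O(e^{-d^{1/4}})$ to the integral in \eqref{duhamel}. The mass of the box tends to $M$. If $|t-\kappa d|\le\sqrt d$, then Lemma \ref{lem2}(ii) applies inside the box, and there
\[
d^{(N-1)/2}H_{N-1}(\sqrt d\,\zeta-y',t-t')\to H_{N-1}(\zeta,\kappa)
\]
uniformly. Since $M/\kappa=2A$, we obtain
\be\label{wlim}
w(d+\sqrt d\,\xi,\sqrt d\,\zeta,t)=e^{t-t_d}\big[\Gamma(\xi,\zeta)+o(1)\big],
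\ee
uniformly for $\xi\ge0$, $\zeta\in\RR^{N-1}$ and $|t-\kappa d|\le\sqrt d$.

\subsection{Saturation of the pulse}

Fix a large number $B$. Using \eqref{crude} before time $\kappa d-\sqrt d$ and \eqref{wlim} afterwards,
\[
\int_0^{t_d-B}\sup_{x\ge d}w\,dt\le Ce^{-\sqrt d}+Ce^{-B},
\]
with $C$ independent of $B$. By \eqref{sandwich}, $I'\le Ke^I\sup_{x\ge d}w$, so $1-e^{-I(t_d-B)}$ is at most $K$ times this integral. Thus $I(t_d-B)\le Ce^{-B}$ for large $d$. It follows that $m(t)\le Ce^{-B}$ for $t\le t_d-B$, and that
\be\label{start}
u(d+\sqrt d\,\xi,\sqrt d\,\zeta,t_d-B)=e^{-B}\,\Gamma(\xi,\zeta)\big(1+O(e^{-B})\big)+o(1)
\ee
uniformly for $\xi\ge0$ and all $\zeta$.

We also need smallness just to the left of $x=d$. Let $\eps_d$ be the supremum of $u$ on $x=d$ for $t\le t_d-B$. Since $\Gamma(0,\zeta)=0$, \eqref{sandwich}, \eqref{crude} and \eqref{wlim} give $\eps_d\to0$. In the zone, the maximum principle gives $u\le E(x,t)+\eps_d$ up to that time. Hence
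\be\label{left}
\sup_{d/2\le x\le d}u(x,y,t_d-B)\to0 .
\ee

Now take any sequence $d\to\infty$ and any points $(\xi_d,\zeta_d)$ with $\xi_d\ge0$. Move the origin of space and time to $(d+\sqrt d\,\xi_d,\sqrt d\,\zeta_d,t_d)$. By parabolic estimates, along a subsequence the translates of $u$ converge locally uniformly on $\RR^N\times\RR$ to a function $U$. We may also assume that $\Gamma(\xi_d,\zeta_d)\to\gamma$ and that one of the following two cases holds.

If $\sqrt d\,\xi_d$ converges, then $\gamma=0$. By \eqref{start} and \eqref{left}, $U(\cdot,-B)=0$ for every large $B$. Uniqueness for the limiting equation gives $U\equiv0$.

If $\sqrt d\,\xi_d\to\infty$, then $U_\tau=\Delta U+R(U)$ on the whole space. Since $\Gamma$ is uniformly continuous, \eqref{start} places $U(\cdot,-B)$ between the constants $\gamma e^{-B}(1\pm Ce^{-B})$. Comparing with spatially constant solutions and letting $B\to\infty$ gives $U=\Psi(\gamma e^\tau)$.

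In both cases $U=\Psi(\gamma e^\tau)$, which proves \eqref{profile}. In particular $m(t_d+\tau)$ converges locally uniformly to the strictly increasing function $\Psi(\Gamma_*e^\tau)$. Since $m<\theta$ up to time $t_d-B$, \eqref{T2} follows. \hfill$\square$

\section{Reaction-free zone for a degenerate zero state}\label{degenerate}

\subsection{Expansion of the crossing time}

We return to \eqref{rd} and \eqref{data}, with $R$ monostable and $R(u)/u^p\to1$ as $u\to0$ for some $p>1$. The solution near $x=d$ is now governed by a nonlinear problem,
\be\label{inner}
Z_\tau=Z_{zz}+\mathbf 1_{z>0}\,(e^{\tau-z}+Z)^p,\qquad (z,\tau)\in\RR^2,
\ee
in which $e^{\tau-z}$ is the diffusive tail arriving from the zone. Blow-up for reactions confined to a half-line is studied in \cite{fp}.

To be precise, let $Z$ be the minimal solution, with values in $[0,\infty]$, of
\be\label{Z}
Z(z,\tau)=\int_{-\infty}^\tau\!\int_0^\infty H_1(z-z',\tau-\tau')\big(e^{\tau'-z'}+Z(z',\tau')\big)^p\,dz'\,d\tau' .
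\ee
It is the increasing limit of the iterates starting from $0$, so it lies below every nonnegative supersolution of \eqref{Z}. Let
\[
\tau_p=\sup\{\tau:\ Z\text{ is bounded on }\RR\times(-\infty,\tau]\}.
\]
This number depends only on $p$, and Appendix \ref{appB} shows that it is finite. Before time $\tau_p$, $Z$ solves \eqref{inner}.

\begin{theorem}\label{thm3}
Let $q=2/(p-1)$. Then
\be\label{T3}
\frac{d^2}{4T(d)}=q\log d-\Big(q+\frac12\Big)\log(q\log d)-\log\big(2^q\sqrt\pi\big)-\tau_p+o(1).
\ee
\end{theorem}

None of these terms depends on $u_0$, on $\theta$, or on $R$ beyond its behavior at zero. For $u^2(1-u)$, one takes $p=q=2$.

Define $L$ and $\lambda$ by
\be\label{L}
\lambda=\frac d{2L},\qquad e^L\sqrt{\pi L}=\lambda^q .
\ee
Taking logarithms gives $L\sim q\log d$, and then
\[
L=q\log d-\Big(q+\frac12\Big)\log(q\log d)-\log\big(2^q\sqrt\pi\big)+o(1).
\]
We shall prove that
\be\label{goal}
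T=\lambda^2\big(L+\tau_p+o(1)\big).
\ee
This implies $d^2/4T=L-\tau_p+o(1)$, which is \eqref{T3}.

Introduce the variables $x=\lambda(2L+z)$ and $t=\lambda^2(L+\tau)$, so that $z=0$ is the far edge of the zone. One checks the identity
\[
\frac{x^2}{4t}=L+z-\tau+\frac{(z-2\tau)^2}{4(L+\tau)} .
\]
The function $\erfc r$ is bounded by, and asymptotic to, $e^{-r^2}/(r\sqrt\pi)$. With \eqref{L} and Lemma \ref{lem1}, this gives
\be\label{tail1}
\lambda^qv\le\lambda^qE\le\sqrt{1+\tau/L}\;e^{\tau-z}\qquad\text{for }z\ge0,\ \tau>-L .
\ee
Because $t_\delta/\lambda^2\to0$ for each $\delta$, it also gives
\be\label{tail2}
\lambda^qv\to e^{\tau-z}\qquad\text{locally uniformly on }\RR^2 .
\ee
We use the relation $q+2=pq$ in both bounds below.

\subsection{Lower bound}

Let $\tau_1<\tau_p$, and take $\delta>0$ with $\tau_1+2\delta<\tau_p$. For $x>0$ and $-L<\tau\le\tau_1$, set
\[
\bar u=E+\lambda^{-q}e^{-\delta}Z(z,\tau+2\delta).
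\]
By \eqref{inner} and \eqref{tail1}, for large $d$,
\[
\bar u_t-\bar u_{xx}
=\mathbf 1_{z>0}\,e^{(p-1)\delta}\lambda^{-pq}\big(e^\delta e^{\tau-z}+e^{-\delta}Z(z,\tau+2\delta)\big)^p
\ge\mathbf 1_{z>0}\,e^{(p-1)\delta}\bar u^p .
\]
For $z\ge0$ we have $\bar u\le C\lambda^{-q}\to0$, so the last expression is at least $s(x)R(\bar u)$. Also $\bar u\ge1$ at $x=0$, and $\bar u\ge0$ at $t=0$. Hence $u\le\bar u$, and $T\ge\lambda^2(L+\tau_1)$ for large $d$.

\subsection{Upper bound}

Suppose that $T>\lambda^2(L+\tau_1)$ along a sequence $d\to\infty$. We must show that $\tau_1\le\tau_p$. The difficulty is that $u<\theta$ gives no bound on the rescaled solution that is uniform in $d$. We obtain one with a concave change of unknown, an idea of Brezis, Cazenave, Martel and Ramiandrisoa \cite{bcmr}.

On $z>-2L$, $-L<\tau\le\tau_1$, put $S=\lambda^qv$ and $Y=\lambda^q(u-v)$. Then
\[
0\le Y\le\lambda^q,\qquad Y_\tau-Y_{zz}=\mathbf 1_{z>0}\,\lambda^{pq}R(u).
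\]
For $z\ge0$ we have $u<\theta$ and, by \eqref{tail1}, $S\le b:=2e^{\tau_1}$.

Fix $\beta\in(0,1)$ and define $\psi(Y)$ by
\[
(b+\psi)^{1-p}=\beta(b+Y)^{1-p}+(1-\beta)b^{1-p}.
\]
Then $0\le\psi\le Y$ and $b+\psi\le b_1:=b(1-\beta)^{-1/(p-1)}$. The ratio $(b+\psi)/(b+Y)$ decreases with $Y$, and $\psi'=\beta[(b+\psi)/(b+Y)]^p$, so $\psi$ is concave. Moreover $(S+\psi)/(S+Y)$ is nondecreasing in $S$, whence
\be\label{psi}
\psi'(Y)(S+Y)^p\ge\beta\,(S+\psi(Y))^p\qquad\text{for }0\le S\le b .
\ee

Choose $\eta\in(0,\theta)$ such that $R(u)\ge\beta u^p$ on $[0,\eta]$, and let $r_0=\min_{[\eta,\theta]}R>0$. Set
\[
\chi=\psi(Y)+\frac{b_1^p}{r_0}\,\lambda^{-pq}\,Y .
\]
Then $0\le\chi-\psi(Y)\le C\lambda^{-2}$. By concavity,
\be\label{chi}
\chi_\tau-\chi_{zz}\ge\mathbf 1_{z>0}\Big[\lambda^{pq}\psi'(Y)+\frac{b_1^p}{r_0}\Big]R(u)
\ge\mathbf 1_{z>0}\,\beta^2\,(S+\psi(Y))^p .
\ee
For the last step, use the first term of the bracket and \eqref{psi} where $u\le\eta$. Where $\eta\le u<\theta$, use the second term and $S+\psi\le b_1$.

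Since $\chi\ge0$, it dominates the Duhamel integral of the right side of \eqref{chi}, taken from time $-L$ with the Dirichlet heat kernel of $z>-2L$. This kernel converges pointwise to $H_1$. Let $\chi_\infty=\liminf\psi(Y)$ along the sequence, so that $0\le\chi_\infty\le b_1$. Fatou's lemma and \eqref{tail2} give, for $\tau\le\tau_1$,
\[
\chi_\infty(z,\tau)\ge\beta^2\int_{-\infty}^\tau\!\int_0^\infty H_1(z-z',\tau-\tau')\big(e^{\tau'-z'}+\chi_\infty(z',\tau')\big)^p\,dz'\,d\tau' .
\]
Write $\beta^2=e^{-(p-1)\eps}$. Then $e^{-\eps}\chi_\infty(z,\tau+\eps)$ is a bounded supersolution of \eqref{Z} for $\tau\le\tau_1-\eps$. By minimality of $Z$, $\tau_1-\eps\le\tau_p$. Letting $\beta\to1$ gives $\tau_1\le\tau_p$. This proves \eqref{goal} and Theorem \ref{thm3}. \hfill$\square$

\section{Conclusion}\label{conclusion}

A reaction-free zone delays a front with nonnegative reaction but never stops it. For a wide zone the order of the delay is set by the reaction at low density, and it ranges from $d$ to $d^2$. When zero is linearly unstable, the crossing time is $\kappa d+\frac{N+1}2\log d$ plus a constant, and the incoming front affects that constant only through the number $A$. When $R$ behaves like $u^p$, the incoming front is forgotten at the order we computed.

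This bears on the modeling question raised in \cite{ccs}. Passing from $u(1-u)$ to $u^2(1-u)$ lengthens the crossing from $d$ to $d^2/(8\log d)$, and even an ignition threshold only brings it to a multiple of $d^2$. A model in which such a zone is a permanent barrier needs a reaction term that is negative somewhere.

We have not determined the rates of convergence in \eqref{T2} and \eqref{T3}, a closed form for $\tau_p$, or the lag of the front far behind the zone.

\appendix

\section{The kernel across the zone}\label{appA}

We prove Lemma \ref{lem2}. For $\omega>0$, the Green function of $1+\omega-\partial_x^2-V$ between $d-\ell$ and $d+z$ is obtained by matching exponentials at $x=d$. It equals
\[
e^{-\ell\sqrt{\omega+\kappa^2}}\cdot\frac1{\sqrt{\omega+\kappa^2}+\sqrt\omega}\cdot e^{-z\sqrt\omega}.
\]
The middle factor is $(\sqrt{\omega+\kappa^2}-\sqrt\omega)/\kappa^2$. The three factors are therefore the Laplace transforms of $e^{-\kappa\ell}P_\ell$, $Q$ and $h(z,\cdot)$, where
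\[
P_\ell(t)=\frac{\ell}{\sqrt{4\pi t^3}}\,e^{-(\ell-2\kappa t)^2/4t},\qquad
Q(t)=\frac{1-e^{-\kappa^2t}}{\kappa^2\sqrt{4\pi t^3}} .
\]
Hence $k_{\ell,z}=P_\ell*Q*h(z,\cdot)$, with convolution in time. The transforms show that $P_\ell$, $\kappa Q$ and $h(z,\cdot)$ are probability densities, and that $P_\ell$ has mean $\ell/2\kappa$ and variance $\ell/4\kappa^3$.

We have $P_\ell(t)\le C\ell^{-1/2}$ for $t\ge\ell/4\kappa$. For smaller $t$ we have $P_\ell(t)\le\ell\,t^{-3/2}e^{-\ell^2/16t}\le C\ell^{-2}$. This proves (i).

For (ii), let $X_1$ and $X_2$ be independent with densities $P_\ell$ and $\kappa Q$, and put $r=(t-X_1-X_2)/d$. By Chebyshev's inequality, $r\to\sigma$ in probability, uniformly in the stated range of $\ell$ and $t$. Extend $h$ by zero to negative times. By scaling,
\[
\kappa d\,k_{\ell,\sqrt d\,\xi}(t)=\mathbb E\,h(\xi,r).
\]
On $r\ge\sigma/2$, $h(\xi,r)$ is bounded and Lipschitz in $r$, uniformly in $\xi$. This event therefore contributes $h(\xi,\sigma)+o(1)$.

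Since $h(\xi,\cdot)$ has mass one, the event $r<\sigma/2$ contributes at most
\[
\kappa d\,\sup\{(P_\ell*Q)(t'):\ t'\ge t-\sigma d/2\}.
\]
For large $d$, such $t'$ exceed $(1/2\kappa+\sigma/3)d$. Split the convolution where the argument of $P_\ell$ equals $(1/2\kappa+\sigma/6)d$. Below this point $Q\le Cd^{-3/2}$, and above it $P_\ell\le Ce^{-cd}$. The contribution is thus $O(d^{-1/2})$, which proves (ii).

\section{Finiteness of the blow-up time}\label{appB}

Inserting the function $e^\tau$ into the right side of \eqref{Z} gives at most $2^pe^{p\tau}/p$. So $e^\tau$ is a supersolution as long as $e^{(p-1)\tau}\le p\,2^{-p}$, and
\[
\tau_p\ge\frac{\log(p\,2^{-p})}{p-1}>-\infty .
\]

For the other bound we use Kaplan's method \cite{kaplan}. Before $\tau_p$, the positive function $W=e^{\tau-z}+Z$ solves $W_\tau=W_{zz}+W^p$ on $0<z<\pi$. Let $J(\tau)=\frac12\int_0^\pi W\sin z\,dz$. Integration by parts and Jensen's inequality give $J'\ge J^p-J$, while $J\ge e^{\tau-\pi}$. If $\tau_p$ were infinite, $J$ would exceed $1$ and then blow up in finite time, a contradiction.

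\begin{thebibliography}{99}

\bibitem{fisher} R. A. Fisher, The wave of advance of advantageous genes, Annals of Eugenics 7, 355--369 (1937).

\bibitem{xin} J. Xin, Front propagation in heterogeneous media, SIAM Review 42, 161--230 (2000).

\bibitem{lk} T. J. Lewis and J. P. Keener, Wave-block in excitable media due to regions of depressed excitability, SIAM J. Appl. Math. 61, 293--316 (2000).

\bibitem{amo} D. G. Aronson, N. V. Mantzaris and H. G. Othmer, Wave propagation and blocking in inhomogeneous media, Discrete Contin. Dyn. Syst. 13, 843--876 (2005).

\bibitem{ccs} J.-G. Caputo, G. Cruz-Pacheco and B. Sarels, Stopping a reaction-diffusion front, arXiv:2012.08341 (2020).

\bibitem{ccgs} J.-G. Caputo, G. Cruz-Pacheco, J. Gatlik and B. Sarels, Blocking of 2D bistable reaction-diffusion fronts by obstacles, arXiv:2604.15246 (2026).

\bibitem{freidlin} M. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, Ann. Probab. 13, 639--675 (1985).

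\bibitem{fk} M. Freidlin and L. Koralov, Front propagation for reaction-diffusion equations in composite structures, J. Stat. Phys. 172, 1663--1681 (2018).

\bibitem{hl} L. Hartung and M. Lehnen, Maximum of branching Brownian motion among mild obstacles, arXiv:2207.03016 (2022).

\bibitem{wang} Y. Wang, Time delay of KPP fronts across a semipermeable barrier, arXiv:2610.21322 (2026).

\bibitem{aw} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30, 33--76 (1978).

\bibitem{chen} X. Chen, Generation and propagation of interfaces for reaction-diffusion equations, J. Differential Equations 96, 116--141 (1992).

\bibitem{fp} R. Ferreira and A. de Pablo, A nonlinear diffusion equation with reaction localized to the half-line, arXiv:2105.10287 (2021).

\bibitem{bcmr} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, Adv. Differential Equations 1, 73--90 (1996).

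\bibitem{kaplan} S. Kaplan, On the growth of solutions of quasi-linear parabolic equations, Comm. Pure Appl. Math. 16, 305--330 (1963).

\end{thebibliography}
\end{document}
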